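\documentclass[11pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cW}{\mathcal{W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Widom factors for Jacobi weights via Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Christiansen and Rubin on
the Widom factors of Jacobi weights. From the Chebyshev polynomial of degree
$n$ we form one trial polynomial of degree $n+1$ and control its envelope by
Rolle's theorem. This covers every case of the theorem, without estimates for
Jacobi polynomials and without an Erd\H{o}s--Lax inequality. It also shows that
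the Widom factors increase when both exponents lie in $[0,1/2]$, which is part
of a conjecture of the same authors. The required case of Bernstein's
asymptotic formula is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

The problem of making a monic polynomial uniformly small against a weight on
$[-1,1]$ goes back to Chebyshev and Markov, and its behavior for large degrees
was determined by S.\;N.\;Bernstein \cite{bernstein31}. In this note a
\emph{weight} is a continuous function $v:[-1,1]\to[0,\infty)$ that is positive
on $(-1,1)$. Its Widom factors are
\begin{equation}\label{eq:widom}
  \cW_n(v):=2^n\min_P\max_{x\in[-1,1]}v(x)|P(x)|,
\end{equation}
where $P$ runs through the monic polynomials of degree $n$. The only result
from approximation theory that we take for granted is the classical alternation
theorem \cite{achieser56,nsz21}: the minimum is attained by exactly one
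polynomial $T_n^v$, this polynomial is real, and there are angles
$0\leq\theta_0<\dots<\theta_n\leq\pi$ with
\begin{equation}\label{eq:alternation}
  2^n(vT_n^v)(\cos\theta_j)=(-1)^j\,\cW_n(v),\qquad j=0,\dots,n.
\end{equation}

For the Jacobi weight $w(x)=(1-x)^{\rho_\alpha}(1+x)^{\rho_\beta}$ we write
$\cW_n(\rho_\alpha,\rho_\beta)$ in place of $\cW_n(w)$. Our purpose is to prove
the following result, in which $n$ ranges over the positive integers.

\begin{theorem}[{Christiansen and Rubin \cite[Theorem 1.4]{cr24}}]
\label{thm:main}
Let $\rho_\alpha,\rho_\beta\geq0$. Then
\begin{equation}\label{eq:limit}
  \lim_{n\to\infty}\cW_n(\rho_\alpha,\rho_\beta)=2^{1-\rho_\alpha-\rho_\beta},
\end{equation}
and the following statements hold.
\begin{enumerate}
\item For $\rho_\alpha,\rho_\beta\in\{0,1/2\}$, the value of
  $\cW_n(\rho_\alpha,\rho_\beta)$ does not depend on $n$.
\item For $\rho_\alpha,\rho_\beta\in[0,1/2]$, one has
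  $\sup_n\cW_n(\rho_\alpha,\rho_\beta)=2^{1-\rho_\alpha-\rho_\beta}$.
\item For $\rho_\alpha,\rho_\beta\in\{0\}\cup[1/2,\infty)$, the sequence
  $\cW_n(\rho_\alpha,\rho_\beta)$ is non-increasing, its infimum is
  $2^{1-\rho_\alpha-\rho_\beta}$, and
  \begin{equation}\label{eq:upper}
    \sup_n\cW_n(\rho_\alpha,\rho_\beta)\leq
    \left(\frac{2\rho_\alpha}{\rho_\alpha+\rho_\beta}\right)^{\rho_\alpha}
    \left(\frac{2\rho_\beta}{\rho_\alpha+\rho_\beta}\right)^{\rho_\beta}.
  \end{equation}
\end{enumerate}
\end{theorem}

The bound \eqref{eq:upper} presupposes $\rho_\alpha+\rho_\beta>0$ and is read
with $0^0=1$.

The proof in \cite{cr24} draws on three separate sources. The limit
\eqref{eq:limit} is quoted from Bernstein. Part (2) rests on an inequality for
Jacobi polynomials due to Chow, Gatteschi and Wong \cite{cgw94}, followed by the
analysis of a quotient of Gamma functions and of the signs of three polynomials
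in two variables. For part (3) the problem is moved to the unit circle by the
method of Lachance, Saff and Varga \cite{lsv79}. This step requires the
Erd\H{o}s--Lax theorem for non-integer powers of Bergman and Rubin \cite{br24},
who had already treated the cases of (3) in which one exponent is $0$ or $1/2$.
When $2\rho_\alpha$ and $2\rho_\beta$ are integers, the lower bound in (3) also
follows from work of Alpan and Zinchenko \cite{az24}. We know of no other proof
of the full theorem; see \cite{rubin26} for a recent survey of the field.

We shall instead compare consecutive degrees directly.

\begin{theorem}\label{thm:step}
Let $\rho_\alpha,\rho_\beta\geq0$ and $n\geq0$, with $n\geq1$ if
$\rho_\alpha=\rho_\beta=0$.
\begin{enumerate}
\item[(i)] If $\rho_\alpha,\rho_\beta\in\{0\}\cup[1/2,\infty)$, then
  $\cW_{n+1}(\rho_\alpha,\rho_\beta)\leq\cW_n(\rho_\alpha,\rho_\beta)$.
\item[(ii)] If $\rho_\alpha,\rho_\beta\in[0,1/2]$, then
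  $\cW_{n+1}(\rho_\alpha,\rho_\beta)\geq\cW_n(\rho_\alpha,\rho_\beta)$.
\end{enumerate}
Both inequalities are strict unless $\rho_\alpha,\rho_\beta\in\{0,1/2\}$.
\end{theorem}

Parts (1)--(3) of Theorem \ref{thm:main} follow at once from \eqref{eq:limit}
and Theorem \ref{thm:step}. In part (1), both (i) and (ii) apply. In parts (2)
and (3) the sequence is monotone, so its limit is its supremum or its infimum,
respectively. Finally, (i) gives $\cW_n(w)\leq\cW_0(w)=\max w$. This maximum is
attained at $x=(\rho_\beta-\rho_\alpha)/(\rho_\alpha+\rho_\beta)$ and equals the
right-hand side of \eqref{eq:upper}. Statement (ii) is stronger than part (2),
and it proves \cite[Conjecture 5.2(1)]{cr24} for parameters in the square
$[0,1/2]^2$.

The idea is that the weighted Chebyshev polynomial, viewed as a function $u$ of
$\theta=\arccos x$, resembles a cosine of frequency
$N=n+\rho_\alpha+\rho_\beta$. We raise the frequency by one by passing to
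$u\cos\theta+N^{-1}u'\sin\theta$, which oscillates inside the envelope
$(u^2+N^{-2}u'^2)^{1/2}$. This envelope equals $\cW_n(w)$ at the alternation
points. A count of zeros shows that these points are all maxima if
$\rho(2\rho-1)\geq0$ for both exponents $\rho$, and all minima if
$\rho(2\rho-1)\leq0$ for both. These are exactly the two ranges in Theorem
\ref{thm:step}.

Several ingredients are borrowed. Section \ref{sec:limit} is a condensed form of
classical arguments: the lower bound of de la Vall\'ee Poussin, the explicit
polynomials of Markov, Bernstein and Szeg\H{o}, and Bernstein's device of
absorbing zeros of the weight into the polynomial; compare
\cite{achieser56,cer24,rubin26}. The expression $u^2+N^{-2}u'^2$ is familiar from
the Bernstein--Szeg\H{o} inequality and from Sonin's method
\cite[\S7.31]{szego75}, and the angle in Section \ref{sec:small} is a Pr\"ufer
angle. For $\rho_\alpha,\rho_\beta\geq1/2$, our upper bound on the envelope is a
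special case of the theorem of Bergman and Rubin, and raising the frequency
corresponds to the multiplication by $z^2$ in \cite[Section 4]{cr24}. What
appears to be new is the count of zeros in Lemma \ref{lem:rolle}, the reversed
bound that it yields for small exponents, and the use of that bound to prove
(ii).

From now on we abbreviate $a=\rho_\alpha$ and $b=\rho_\beta$, and the variables
$x$ and $\theta$ are always linked by $x=\cos\theta$.

\section{Envelopes and the limit}\label{sec:limit}

All our estimates of Widom factors come from the next lemma. For a weight $v$,
let $I_v$ be the interval $\{\theta\in[0,\pi]:v(\cos\theta)>0\}$. It contains
$(0,\pi)$ and all the angles in \eqref{eq:alternation}.

\begin{lemma}\label{lem:envelope}
Let $v$ be a weight, $P$ a real monic polynomial of degree $m\geq1$, and
$F:I_v\to\mathbb{C}$ a function with $\Re F(\theta)=2^mv(x)P(x)$.
\begin{enumerate}
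\item[(a)] We have $\cW_m(v)\leq\sup|F|$.
\item[(b)] Suppose that $F=|F|e^{i\psi}$, where $\psi$ is real and continuous,
  and that $\psi(\sigma)\leq0$ and $\psi(\tau)\geq m\pi$ for some $\sigma<\tau$
  in $I_v$. Then $\cW_m(v)\geq\inf|F|$.
\end{enumerate}
In either case, equality forces $|F|=\cW_m(v)$ at $m+1$ distinct points.
\end{lemma}

\begin{proof}
Part (a) follows from $|\Re F|\leq|F|$. If equality holds, then $P=T_m^v$, and
$\cW_m(v)=|\Re F|\leq|F|\leq\cW_m(v)$ at its $m+1$ alternation points.

For (b), choose $t_0<\dots<t_m$ in $[\sigma,\tau]$ with $\psi(t_j)=j\pi$, and put
$x_j=\cos t_j$. Comparing leading coefficients in Lagrange's interpolation
formula, we see that every monic $Q$ of degree $m$ satisfies
\[
  1=\sum_{j=0}^m\frac{Q(x_j)}{\prod_{k\neq j}(x_j-x_k)}
   =\sum_{j=0}^m\lambda_j(-1)^j\,2^mv(x_j)Q(x_j),
\]
where the numbers $\lambda_j>0$ do not depend on $Q$. The choices $Q=P$ and
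$Q=T_m^v$ give
\[
  \sum_{j=0}^m\lambda_j|F(t_j)|=1\leq\cW_m(v)\sum_{j=0}^m\lambda_j .
\]
This proves (b) together with its equality statement.
\end{proof}

\begin{proof}[Proof of \eqref{eq:limit}]
Fix $0<r<1$ and put $c=(1+r^2)/(2r)>1$, so that
$|1\pm re^{-i\theta}|^2=2r(c\pm x)$. For real $s,t$ let
$v_{s,t}(x)=(c-x)^s(c+x)^t$. We first show that
\begin{equation}\label{eq:smooth}
  \lim_{n\to\infty}\cW_n(v_{s,t})=2(2r)^{-s-t}.
\end{equation}
The function $g(z)=(1-rz)^{-2s}(1+rz)^{-2t}$ is analytic and zero-free for
$|z|<1/r$, and $v_{s,t}(x)|g(e^{-i\theta})|=(2r)^{-s-t}$. Given
$0<\varepsilon<1$, take a Taylor polynomial $h(z)=\sum_kh_kz^k$ of $g$ with
$|h/g-1|\leq\varepsilon$ for $|z|\leq1$. Its coefficients are real and $h_0=1$.
For $n>\deg h$ set
\[
  F(\theta)=2v_{s,t}(x)\,e^{in\theta}h(e^{-i\theta}).
\]
Then $\Re F=v_{s,t}\sum_k2h_k\cos(n-k)\theta=2^nv_{s,t}P$ with $P$ monic of
degree $n$. As $h$ has no zeros in the closed disk, it has a continuous
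logarithm there which is real on $[-1,1]$. Hence the argument
$\psi(\theta)=n\theta+\Im\log h(e^{-i\theta})$ of $F$ satisfies $\psi(0)=0$ and
$\psi(\pi)=n\pi$. By Lemma \ref{lem:envelope}, $\cW_n(v_{s,t})$ lies between the
two numbers $2(1\pm\varepsilon)(2r)^{-s-t}$, and \eqref{eq:smooth} follows.

Now fix an integer $k\geq\max(a,b)$. Since $c>1$, we have
$(1-x^2)^kv_{a-k,b-k}\leq w\leq v_{a,b}$ on $[-1,1]$. The polynomial
$(x^2-1)^kT_n^w$ is monic of degree $n+2k$, and so
\[
  4^{-k}\,\cW_{n+2k}(v_{a-k,b-k})\leq\cW_n(w)\leq\cW_n(v_{a,b}).
\]
By \eqref{eq:smooth}, the outer terms tend to $2r^{2k}(2r)^{-a-b}$ and
$2(2r)^{-a-b}$ as $n\to\infty$. Letting $r\to1$ gives \eqref{eq:limit}.
\end{proof}

\section{The case of exponents in
\texorpdfstring{$\{0\}\cup[1/2,\infty)$}{0 or at least 1/2}}\label{sec:large}

We begin with a construction that works for all $a,b\geq0$ and serves the next
section as well. Fix $n$ as in Theorem \ref{thm:step}, so that $N:=n+a+b>0$.
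Write $T=T_n^w$, $\cW_n=\cW_n(w)$ and $I=I_w$, and let $\theta_0<\dots<\theta_n$
be as in \eqref{eq:alternation}. On $I$ we define the smooth functions
\[
  u(\theta)=2^nw(x)T(x),\qquad G(\theta)=u(\theta)-\frac{i}{N}u'(\theta).
\]
Note that $u'(\theta_j)=0$ for every $j$. At an interior point this holds
because $u$ has an extremum there. At an endpoint belonging to $I$ it holds
because $u'=-2^n(wT)'(x)\sin\theta$. Thus
\begin{equation}\label{eq:nodes}
  G(\theta_j)=(-1)^j\,\cW_n,\qquad j=0,\dots,n.
\end{equation}

For a polynomial $p$, differentiation on $I$ gives
\begin{equation}\label{eq:D}
  \sin\theta\,\frac{d}{d\theta}(wp)=w\,Dp,\qquad
  Dp:=(x^2-1)p'+\bigl(a(x+1)+b(x-1)\bigr)p.
\end{equation}
If $p=x^m+\cdots$, then $Dp=(m+a+b)x^{m+1}+\cdots$. Moreover,
\begin{equation}\label{eq:ends}
  Dp(1)=2a\,p(1),\qquad Dp(-1)=-2b\,p(-1).
\end{equation}
In particular, $S:=DT/N$ is monic of degree $n+1$. Since $u'(\theta_j)=0$, we
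know all its zeros:
\begin{equation}\label{eq:S}
  u'\sin\theta=2^nNwS,\qquad S(x)=\prod_{j=0}^n(x-\cos\theta_j).
\end{equation}
Our trial polynomial is $P=(xT+S)/2$. It is monic of degree $n+1$, and
\begin{equation}\label{eq:trial}
  \Re\bigl(e^{i\theta}G\bigr)=u\cos\theta+\frac{u'\sin\theta}{N}=2^{n+1}wP.
\end{equation}
In view of Lemma \ref{lem:envelope}, we need to compare $|G|$ with $\cW_n$.

\begin{lemma}\label{lem:rolle}
If $a,b\in\{0\}\cup[1/2,\infty)$, then $|G|\leq\cW_n$ on $I$. If
$a,b\in[0,1/2]$, then $|G|\geq\cW_n$ on $I$. In both cases, unless
$a,b\in\{0,1/2\}$, equality holds only at $\theta_0,\dots,\theta_n$.
\end{lemma}

\begin{proof}
Applying $\sin\theta\,\frac{d}{d\theta}$ to the first identity in \eqref{eq:S}
gives $u''\sin^2\theta+xu'\sin\theta=2^nNw\,DS$. Therefore
\[
  (u''+N^2u)\sin^2\theta=2^nNwR,\qquad R:=DS-xS+N(1-x^2)T,
\]
and on $(0,\pi)$ we obtain
\begin{equation}\label{eq:derivative}
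  \frac{d}{d\theta}|G|^2=\frac{2u'(u''+N^2u)}{N^2}
  =\frac{2^{2n+1}w^2}{\sin^3\theta}\,SR.
\end{equation}
The coefficient of $x^{n+2}$ in $R$ is $(N+1)-1-N=0$, so $\deg R\leq n+1$.

By \eqref{eq:nodes} and Rolle's theorem, the derivative \eqref{eq:derivative}
vanishes at some $\xi_j\in(\theta_{j-1},\theta_j)$ for each $j=1,\dots,n$. Since
$S(\cos\xi_j)\neq0$, it follows that
\[
  R(x)=\ell(x)\prod_{j=1}^n(x-\cos\xi_j)
\]
for a real polynomial $\ell$ of degree at most one. Its sign can be read off at
the endpoints, for \eqref{eq:ends} gives
\[
  NR(1)=2a(2a-1)\,T(1),\qquad NR(-1)=2b(2b-1)\,T(-1).
\]
By \eqref{eq:alternation}, all $n$ zeros of $T$ lie in $(-1,1)$, so
$T(x)/\prod_j(x-\cos\xi_j)$ is positive at $x=\pm1$. Consequently,
\begin{equation}\label{eq:signs}
  \operatorname{sgn}\ell(1)=\operatorname{sgn}\bigl(a(2a-1)\bigr),\qquad
  \operatorname{sgn}\ell(-1)=\operatorname{sgn}\bigl(b(2b-1)\bigr).
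\end{equation}

If $a,b\in\{0,1/2\}$, then $\ell\equiv0$ and $|G|\equiv\cW_n$. Otherwise,
$\ell>0$ on $(-1,1)$ in the first case of the lemma, and $\ell<0$ on $(-1,1)$ in
the second. The points
\[
  \theta_0<\xi_1<\theta_1<\dots<\xi_n<\theta_n
\]
cut $(0,\pi)$ into open intervals, each of which has some $\theta_j$ as an
endpoint. Among the linear factors of $SR/\ell$, exactly $2j$ are negative on
the interval ending at $\theta_j$, and exactly $2j+1$ on the interval starting
there. By \eqref{eq:derivative}, as $\theta$ moves away from $\theta_j$ through
either interval, $|G|$ strictly decreases if $\ell>0$ and strictly increases if
$\ell<0$. Since $|G(\theta_j)|=\cW_n$ and $G$ is continuous on $I$, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}\,(i)]
By \eqref{eq:trial}, Lemma \ref{lem:envelope}(a) applies to $F=e^{i\theta}G$ with
$m=n+1$. Together with Lemma \ref{lem:rolle} it gives
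\[
  \cW_{n+1}\leq\sup|G|\leq\cW_n.
\]
If $\cW_{n+1}=\cW_n$, then $|G|=\cW_n$ at $n+2$ points, and hence
$a,b\in\{0,1/2\}$.
\end{proof}

\section{The case of exponents in \texorpdfstring{$[0,1/2]$}{[0,1/2]}}
\label{sec:small}

We use the same function $F=e^{i\theta}G$. The only additional task is to check
that its argument passes from $0$ to $(n+1)\pi$.

\begin{proof}[Proof of Theorem \ref{thm:step}\,(ii)]
By Lemma \ref{lem:rolle}, $G$ has no zeros on $I$. We may thus write
$G=|G|e^{i\varphi}$ with $\varphi$ continuous and $\varphi(\theta_0)=0$. By
\eqref{eq:S}, the function $\Im G=-u'/N$ is negative on $(0,\theta_0)$, has sign
$(-1)^j$ on $(\theta_j,\theta_{j+1})$, and has sign $(-1)^n$ on
$(\theta_n,\pi)$. In view of \eqref{eq:nodes}, $G$ makes a counterclockwise half
turn between consecutive alternation points. Hence $\varphi(\theta_n)=n\pi$, and
\[
  -\pi<\varphi<0\ \text{ on }(0,\theta_0),\qquad
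  n\pi<\varphi<(n+1)\pi\ \text{ on }(\theta_n,\pi).
\]
On these two intervals, which may be empty,
$\cot\varphi=-T(x)\sin\theta/S(x)$.

We now use \eqref{eq:ends} and \eqref{eq:S}. If $a=0$, then $S(1)=0$, so
$\theta_0=0$ and $\varphi(0)=0$. If $a>0$, then $S(1)\neq0$, so $\theta_0>0$ and
$\cot\varphi\to0$ as $\theta\to0$, which means that $\varphi\to-\pi/2$. In the
same way, $\theta_n=\pi$ and $\varphi(\pi)=n\pi$ if $b=0$, whereas
$\varphi\to n\pi+\pi/2$ as $\theta\to\pi$ if $b>0$.

In every case, the argument $\psi=\theta+\varphi$ of $F$ satisfies
$\psi(\sigma)\leq0$ for some $\sigma\in I$ at or near $0$, and
$\psi(\tau)\geq(n+1)\pi$ for some $\tau\in I$ at or near $\pi$. Lemmas
\ref{lem:envelope}(b) and \ref{lem:rolle} now give
\[
  \cW_{n+1}\geq\inf|G|\geq\cW_n.
\]
As before, $\cW_{n+1}=\cW_n$ forces $|G|=\cW_n$ at $n+2$ points, and hence
$a,b\in\{0,1/2\}$.
\end{proof}

This completes the proof of Theorem \ref{thm:step}, and with it the proof of
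Theorem \ref{thm:main}.

\section{What happens for the other exponents?}

Suppose that one exponent lies in $(0,1/2)$ and the other exceeds $1/2$. For
such parameters Theorem \ref{thm:main} asserts only the limit \eqref{eq:limit}.
Formula \eqref{eq:signs} shows why this range is different: the linear factor
$\ell$ changes sign inside $(-1,1)$, and the proof of Lemma \ref{lem:rolle} no
longer gives a one-sided bound for $|G|$. We make no claim about monotonicity
there, so the part of \cite[Conjecture 5.2]{cr24} that concerns this range is
not settled by our argument.

\end{document}
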